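# A short proof that weak ω-categories have hom weak ω-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cottrell and Fujii proved that the homs of a Batanin–Leinster weak ω-category are weak ω-categories, functorially in strict and weak ω-functors, and that the homs of a weak ω-groupoid are weak ω-groupoids. We give a short proof from the definitions. Let $L$ be Leinster's monad and $\Sigma$ the suspension of globular sets. Then $X\mapsto (L\Sigma X)(0,1)$ is the monad of an adjunction, and for that reason it acts on every hom. It is also an operad with contraction, so it receives a map from $L$.

## 1. The theorem and earlier proofs

Let $\mathbf W_s$ be the category of weak ω-categories in the sense of Leinster [L], after Batanin [B], and strict ω-functors. Let $\mathbf W$ have the same objects, with Garner's weak ω-functors [G] as morphisms.

For a category $\mathcal V$, a *$\mathcal V$-graph* $X$ is a set of objects together with an object $X(x,y)$ of $\mathcal V$ for each pair $x,y$. A morphism is a function $f$ on objects together with maps $X(x,y)\to Y(fx,fy)$.

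**Theorem** (Cottrell–Fujii [CF]).

* **(a)** Each hom globular set $A(x,y)$ of a weak ω-category $A$ carries a weak ω-category structure, in such a way that strict ω-functors restrict to strict ω-functors on homs. This defines a functor $U_s\colon\mathbf W_s\to\mathbf W_s\text{-}\mathbf{Gph}$.
* **(b)** Identities and binary composites in $A(x,y)$ are those of $A$. If $A$ is a weak ω-groupoid, so is $A(x,y)$.
* **(c)** $U_s$ extends to a functor $U\colon\mathbf W\to\mathbf W\text{-}\mathbf{Gph}$. By (b), both functors restrict to weak ω-groupoids.
* **(d)** For $n\in\mathbb N$, the homs of a weak $(n+1)$-category are weak $n$-categories, functorially in strict functors.

### Earlier work

I know of two earlier proofs of (a).

The proof in [CF, §3] sets up a second theory of operads, over the monad $T\text{-}\mathbf{Gph}$ that applies the strict ω-category monad $T$ to each hom. Before it can use the initiality of $L$, it needs the following.

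1. The construction $(-)\text{-}\mathbf{Gph}$ preserves Eilenberg–Moore objects.
2. It preserves cartesian monads and cartesian monad maps.
3. There is a strong monoidal full embedding of one category of collections in the other.
4. This embedding lifts to operads with contraction, with a known essential image.
5. The comparison $T\text{-}\mathbf{Gph}\to T$ is cartesian.
6. Base change along it is a monoidal adjunction, compatible with contractions.

Benjamin and Markakis [BM] instead define a suspension of computads by recursion on their syntax. To reach Leinster's definition they rely on the comparison theorem of Dean, Finster, Markakis, Reutter and Vicary [D+]. They also show that their hom functor has a left adjoint and preserves freeness on a computad. Those further results are not treated here.

The monad used below is known. Batanin and Weber [BW, Lemma 2.7 and Corollary 7.10] obtain it, with its action on homs, as the unary part of the multitensor corresponding to a normalised operad. Weber [W] builds such multitensors using bipointed graphs. Batanin, Cisinski and Weber [BCW] call the construction $h$. In their setting of strictly unital $n$-categories, they show that it preserves chosen contractions.

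### What is new

The contribution is the proof of (a) and (d) in §3. As in [CF], the last step is initiality. Here it is applied directly to the monad of an adjunction, so the monad laws, the action on homs and functoriality all come for free. The proof uses none of items 1–6, and no computads, multitensors or description of pasting schemes. Beyond the definitions, it uses only textbook facts about adjunctions.

Parts (b) and (c) follow the strategy of [CF], with the verifications sketched or omitted there written out. Section 6, which is not needed for the Theorem, characterises our functor uniquely and deduces that it is the functor of [CF].

## 2. Definitions

### Homs

A *bipointed* globular set is a globular set $X$ with an ordered pair $x,y$ of 0-cells. Its hom $HX=X(x,y)$ has as $k$-cells the $(k+1)$-cells of $X$ with 0-source $x$ and 0-target $y$.

The functor $H$ has a left adjoint $\Sigma$. The globular set $\Sigma Y$ has two objects $0,1$, the hom $(\Sigma Y)(0,1)=Y$, and no other cells. The unit is the identity $Y=H\Sigma Y$. The counit $e\colon\Sigma HX\to X$ sends $0,1$ to $x,y$ and is the inclusion on higher cells.

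### Contractions

Let $p\colon E\to B$ be a map of globular sets. A *contraction* on $p$ chooses, for all parallel cells $s,t$ of $E$ and every cell $u\colon ps\to pt$, a cell
$$\kappa(s,t;u)\colon s\to t$$
over $u$. Any two 0-cells count as parallel. A *full* contraction also chooses a 0-cell over each 0-cell of $B$.

If $p$ and $q$ have contractions, a *c-square* $(g,f)\colon p\to q$ is a commutative square $qg=fp$ that preserves the choices:
$$g\,\kappa(s,t;u)=\kappa(gs,gt;fu).$$
When we work with full contractions, it must preserve the chosen 0-cells too. Composites of c-squares are c-squares. We use two observations.

**(C1) Pullbacks.** Let $(g,f)\colon p\to q$ be a pullback square, where $q$ has a (full) contraction. Then $p$ has a unique (full) contraction making $(g,f)$ a c-square. A commutative square into $p$ is a c-square if and only if its composite with $(g,f)$ is one.

Indeed, cells of a pullback are pairs, and the lift must be $(u,\kappa(gs,gt;fu))$. For a commutative square into $p$, the first components agree automatically.

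**(C2) Homs.** A contraction on a bipointed map $p$ restricts to a full contraction on $Hp$, and $H$ sends bipointed c-squares to c-squares.

Indeed, lifting a $k$-cell along $Hp$ is lifting a $(k+1)$-cell along $p$. For $k=0$, take $s,t$ to be the base points.

### Weak ω-categories

Let $T$ be the monad on globular sets whose algebras are strict ω-categories, and let $\mathbf 1$ be the terminal globular set. We write $\eta,\mu$ for the unit and multiplication of any monad.

An *operad with contraction* is a monad $P$ on globular sets together with:

* a monad map $a\colon P\to T$ that is *cartesian*, meaning that its naturality squares are pullbacks;
* a contraction on $a_{\mathbf 1}\colon P\mathbf 1\to T\mathbf 1$.

A morphism is a monad map over $T$ whose component at $\mathbf 1$ preserves the contraction. By definition, $(L,a)$ is the initial operad with contraction, and $\mathbf W_s$ is the category of $L$-algebras. This is the standard monad form of Leinster's definition; see [L, §§6.2, 9.2] and [FHM, §2.2].

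By (C1), every $a_X\colon LX\to TX$ inherits a contraction from $a_{\mathbf 1}$, and every naturality square $(Lf,Tf)$ is a c-square.

The definition printed in [CF] asks for a full contraction on $a_{\mathbf 1}$, whereas we follow Leinster. The proof of the Theorem works for either convention, since (C2) produces full contractions.

## 3. Construction of the homs

### Proof of (a)

**Step 1: a monad that acts on homs.** Let $P$ be any monad on globular sets. Consider the functor
$$(A,x,y)\longmapsto A(x,y)$$
from bipointed $P$-algebras to globular sets. It has the left adjoint $Y\mapsto(P\Sigma Y,\eta0,\eta1)$. It therefore induces a monad
$$P'=HP\Sigma,$$
with unit $H\eta$ and multiplication $H(\mu\circ Pe)$. Here and below, $PX$ is pointed by the images under $\eta$ of the base points of $X$.

The Eilenberg–Moore comparison functor makes each hom of a $P$-algebra $(A,\xi)$ into a $P'$-algebra, with structure map $H(\xi\circ Pe)$. It sends maps of $P$-algebras to maps of $P'$-algebras. The formulas for the unit and multiplication also show that a monad map $\theta\colon P\to R$ gives a monad map $\theta'=H\theta\Sigma\colon P'\to R'$.

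**Step 2: $T'\cong T$.** For $P=T$, the right adjoint of Step 1 factors as
$$\{\text{bipointed strict ω-categories}\}\xrightarrow{\ H\ }\{\text{strict ω-categories}\}\longrightarrow\{\text{globular sets}\}.$$
For a strict ω-category $C$, let $SC$ be the strict ω-category with objects $0,1$ and homs
$$SC(0,1)=C,\qquad SC(1,0)=\varnothing,\qquad SC(0,0)=SC(1,1)=\mathbf 1.$$
Every composite along an object of $SC$ has an identity as a factor. So a strict ω-functor $SC\to D$ is just a pair of objects $x,y$ and a strict ω-functor $C\to D(x,y)$.

Thus $S\dashv H$ with identity unit, and the monad of the displayed composite is $T$. Uniqueness of left adjoints gives an isomorphism of monads $\tau\colon T\to T'$. Each $\tau_Y$ is a strict ω-functor, being the hom of the isomorphism $STY\cong T\Sigma Y$.

**Step 3: $L'$ is an operad with contraction.** Consider the monad map $a'=Ha\Sigma\colon L'\to T'$. It is cartesian, because $a$ is cartesian and $H$ preserves pullbacks. Each component $a'_Y=Ha_{\Sigma Y}$ has a contraction by (C2). So $\tau^{-1}a'$ makes $L'$ an operad with contraction.

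Initiality now gives a unique morphism of operads with contraction
$$\lambda\colon L\to L'.$$
By Step 1, the homs of $L$-algebras are functorially $L'$-algebras. Restricting along $\lambda$ makes them functorially $L$-algebras. ∎

Explicitly, the structure map of $Y=A(x,y)$ is
$$LY\xrightarrow{\ \lambda_Y\ }HL\Sigma Y\xrightarrow{\ HLe\ }HLA\xrightarrow{\ H\xi\ }Y.\tag{1}$$

### Proof of (d)

The monad $L_n$ for weak $n$-categories is defined in the same way, using $n$-globular sets and the strict $n$-category monad $T_n$. There is one extra condition: a map with a contraction must be *tame*, meaning that parallel $n$-cells with the same image are equal [L, §9.3].

Tameness is stable under pullback. It also passes from a map $p$ of $(n+1)$-globular sets to $Hp$, since parallel $n$-cells of a hom are parallel $(n+1)$-cells. So (C1) and (C2) still hold.

Run Steps 1–3 with $\Sigma$ going from $n$-globular sets to bipointed $(n+1)$-globular sets. They give $T_n\cong T_{n+1}'$, and then a monad map $L_n\to L_{n+1}'$ into a monad that acts functorially on the homs of $L_{n+1}$-algebras. ∎

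## 4. Weak ω-groupoids

Let $(A,\xi)$ be a weak ω-category. For parallel cells $s,t$ of $A$ and a cell $u\colon\eta s\to\eta t$ of $TA$, put
$$\langle u\rangle_A=\xi\,\kappa(\eta s,\eta t;u)\colon s\to t.$$
Identities and binary composites in $A$ are defined from those of the strict ω-category $TA$ by
$$\mathrm{id}_s=\langle \mathrm{id}_{\eta s}\rangle_A,\qquad g\circ f=\langle\eta g\circ\eta f\rangle_A,$$
where the target of $f$ is the source of $g$. These are the operations $i_k$ and $m_k$ of [CF, §6].

Following [C], the *weakly invertible* cells form the largest set $I$ of positive-dimensional cells such that every $f\colon s\to t$ in $I$ admits cells
$$g\colon t\to s,\qquad \mathrm{id}_s\to g\circ f,\qquad f\circ g\to\mathrm{id}_t,\tag{2}$$
with the last two in $I$. We call $A$ a *weak ω-groupoid* if $I$ contains all positive-dimensional cells. Equivalently, cells as in (2) exist for every positive-dimensional $f$.

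### Proof of (b)

For a bipointed globular set $X$, put
$$\ell_X=HLe\circ\lambda_{HX}\colon LHX\to HLX,\qquad \varphi_X=HTe\circ\tau_{HX}\colon THX\to HTX.$$
Both maps send $\eta s$ to $\eta s$ for each cell $s$ of $HX$, and $\varphi_X$ is a strict ω-functor. We claim that
$$(\ell_X,\varphi_X)\colon a_{HX}\to Ha_X\quad\text{is a c-square.}\tag{3}$$

The square $(\lambda_Y,\tau_Y)\colon a_Y\to a'_Y$ is a c-square for $Y=\mathbf 1$, by the definition of $\lambda$. For general $Y$, its composite with the pullback c-square $a'_Y\to a'_{\mathbf 1}$ equals the c-square $a_Y\to a_{\mathbf 1}\to a'_{\mathbf 1}$. So it is a c-square by (C1). Also $(HLe,HTe)$ is a c-square by (C2). This proves (3).

By (1) and (3),
$$\langle u\rangle_{HA}=\xi\,\ell_A\,\kappa(\eta s,\eta t;u)=\xi\,\kappa(\eta s,\eta t;\varphi_Au)=\langle\varphi_Au\rangle_A .$$
Since $\varphi_A$ preserves generators, identities and composites, the identities and binary composites of $A(x,y)$ are those of $A$.

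Now let $A$ be a weak ω-groupoid and $f$ a positive-dimensional cell of $A(x,y)$. The cells (2) supplied by $A$ have 0-source $x$ and 0-target $y$, so they lie in $A(x,y)$. Hence $A(x,y)$ is a weak ω-groupoid. ∎

## 5. Weak ω-functors

In this section, contractions are full and c-squares consist of strict ω-functors. A composite $pq$ of maps with contractions is given the contraction that lifts first along $p$ and then along $q$:
$$\kappa_{pq}(s,t;u)=\kappa_q\bigl(s,t;\kappa_p(qs,qt;u)\bigr),$$
and likewise on 0-cells. By this formula, $H$ preserves such composites. Also c-squares *stack*: c-squares $(h,g)\colon q\to q_1$ and $(g,f)\colon p\to p_1$ give a c-square $(h,f)\colon pq\to p_1q_1$.

### Garner's definition

We recall the definition from [G, §2], in the form used in [CF, §4]. The map $\varepsilon_A\colon QA\to A$ is the initial strict ω-functor into $A$ equipped with a contraction.

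Pullbacks of algebras are computed on globular sets, so (C1) lets us restate initiality as follows. Given strict ω-functors $f\colon A\to B$ and $q\colon E\to B$, where $q$ has a contraction, there is exactly one c-square $(g,f)\colon\varepsilon_A\to q$.

Write $\widehat q$ for this $g$ when $f=\mathrm{id}$, and write $Qf$ for it when $q=\varepsilon_B$. Put $\delta_A=\widehat{\varepsilon_A\varepsilon_{QA}}$. Then $\mathbf W$ is the Kleisli category of the comonad $(Q,\varepsilon,\delta)$. A weak ω-functor from $A$ to $B$ is a strict one $F\colon QA\to B$, and composition is
$$G*F=G\circ QF\circ\delta_A.$$
A strict ω-functor $f$ is regarded as the weak ω-functor $f\varepsilon_A$.

We need two identities, familiar from Bourke and Garner's treatment of weak maps [BG]. Let $p\colon E\to A$ have a contraction. Then
$$g\circ\widehat p=\widehat q\circ Qf\qquad\text{for every c-square }(g,f)\colon p\to q,\tag{4}$$
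$$\widehat{pq}=\widehat q\circ Q\widehat p\circ\delta_A\qquad\text{for every }q\colon D\to E\text{ with a contraction.}\tag{5}$$

For (4), both sides give c-squares $\varepsilon_A\to q$ over $f$, so they agree.

For (5), stack the c-square $(\widehat q\circ Q\widehat p,\widehat p)\colon\varepsilon_{QA}\to q$ on $(\widehat p,\mathrm{id})\colon\varepsilon_A\to p$, and precompose with $(\delta_A,\mathrm{id})$. The result is a c-square $\varepsilon_A\to pq$ over the identity, so its top map is $\widehat{pq}$.

### Proof of (c)

For an object $x$ of $A$, let $\bar x$ be its chosen lift to $QA$. Whenever $A$ is pointed by $x,y$, point $QA$ by $\bar x,\bar y$. By (a) and (C2), $H\varepsilon_A$ is a strict ω-functor with a contraction. So we can put
$$\alpha_A=\widehat{H\varepsilon_A}\colon QHA\to HQA .$$
Set $UA=U_sA$. For $F\colon QA\to B$, define
$$(UF)x=F\bar x,\qquad (UF)_{x,y}=HF\circ\alpha_A\colon\ Q\bigl(A(x,y)\bigr)\to B(F\bar x,F\bar y).$$

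If $F=f\varepsilon_A$, then $(UF)x=fx$ and $(UF)_{x,y}=Hf\circ\varepsilon_{HA}$. So $U$ extends $U_s$ and preserves identities.

Now take also $G\colon QB\to C$. Since c-squares preserve chosen 0-cells, $\delta_A\bar x=\bar{\bar x}$ and $(QF)\bar{\bar x}=\overline{F\bar x}$. Hence $U$ preserves composition on objects. Point $B$ and $C$ by the images of $x,y$ under $UF$ and $UG\circ UF$. Then $\delta_A$, $F$, $QF$ and $G$ all preserve base points.

Apply $H$ to the c-squares $(\delta_A,\mathrm{id})\colon\varepsilon_A\to\varepsilon_A\varepsilon_{QA}$ and $(QF,F)\colon\varepsilon_{QA}\to\varepsilon_B$. By (4) and (5),
$$H\delta_A\circ\alpha_A=\alpha_{QA}\circ Q\alpha_A\circ\delta_{HA},\qquad HQF\circ\alpha_{QA}=\alpha_B\circ QHF .$$
Therefore
$$\begin{aligned}U(G*F)_{x,y}&=HG\circ HQF\circ H\delta_A\circ\alpha_A\\&=HG\circ\alpha_B\circ Q(HF\circ\alpha_A)\circ\delta_{HA}\\&=(UG)_{F\bar x,F\bar y}*(UF)_{x,y}.\end{aligned}$$
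This completes the proof of the Theorem. ∎

## 6. Uniqueness, and agreement with Cottrell–Fujii

**Proposition.** Suppose the homs of weak ω-categories are given weak ω-category structures in any way that is functorial in strict ω-functors. For a bipointed globular set $X$, let $m_X\colon LHX\to HLX$ be the strict ω-functor extending $H\eta$. If every $(m_X,\varphi_X)\colon a_{HX}\to Ha_X$ is a c-square, then the structures are those of (1).

*Proof.* Put $\nu_Y=m_{\Sigma Y}\colon LY\to L'Y$. It preserves units by definition. Moreover:

* $\nu$ is natural;
* $\nu$ preserves multiplication;
* the given structure map of $HA$ equals $H(\xi\circ Le)\circ\nu_{HA}$.

Each of these equates two strict ω-functors out of a free weak ω-category, and in each case they agree on generators.

Since $\varphi_{\Sigma Y}=\tau_Y$, the hypothesis makes $\nu$ a morphism of operads with contraction. By initiality, $\nu=\lambda$. ∎

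The functor of [CF] is induced by a monad map $L\text{-}\mathbf{Gph}\to L$, whose hom components are its maps $m_X$. By construction, this monad map lies over the comparison $T\text{-}\mathbf{Gph}\to T$, whose hom components are the $\varphi_X$. Also by construction it preserves contractions at $X=\mathbf 1$, and hence at every $X$ by (C1). So the functor $U_s$ built in §3 is exactly theirs.
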